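\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[Def]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Realizable monotonicity for determinantal measures\\ and uniform spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinantal measures with ordered kernels can be coupled monotonically two at a time. We characterize the finite index posets for which every ordered system of such measures can be coupled at once. For general kernels they are the posets with acyclic cover graph. For projections, for commuting kernels and for uniform spanning trees the class is strictly larger, and is given by forbidden subgraphs. In particular, the uniform spanning trees of the subgraphs of $\Z^2$ have no simultaneous monotone coupling, and no choice of pairwise monotone couplings is consistent along chains.
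\end{abstract}

\noindent\textbf{Keywords:} determinantal measure, uniform spanning tree, coupling, stochastic monotonicity, realizable monotonicity, distance-hereditary graph

\smallskip
\noindent\textbf{2020 MSC:} Primary 60E15; Secondary 60G55, 05C05, 06A07

\section{Introduction}

Comparison between different graphs, or different kernels, is one of the main tools in the study of uniform spanning trees and of determinantal measures. The usual proofs of such comparisons produce a coupling through Strassen's theorem \cite{St}, and say little about how the couplings of different pairs fit together.

Throughout, $E$ and all partially ordered sets (\emph{posets}) are finite.

\begin{Def}
A \emph{kernel} is a Hermitian matrix $K$ indexed by $E$ with $0\le K\le I$. The \emph{determinantal measure} $\PP^K$ is the law of the random set $X\subseteq E$ such that $P(A\subseteq X)=\det (K_{e,f})_{e,f\in A}$ for all $A\subseteq E$. If $K$ is the orthogonal projection onto $H\subseteq\C^E$, we write $\PP^H$. A system of kernels $(K_\alpha)_{\alpha\in\A}$ indexed by a poset $\A$ is \emph{increasing} if $K_\beta-K_\alpha$ is positive semidefinite whenever $\alpha\le\beta$.
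\end{Def}

Increasing systems are stochastically monotone. This is due to Lyons \cite{L03} for projections and for commuting kernels, and to Borcea, Br\"and\'en and Liggett \cite{BBL} in general.

\begin{theorem}\label{dom}
If $K\le K'$ are kernels, there are random sets $X\subseteq X'$ with laws $\PP^K$ and $\PP^{K'}$.
\end{theorem}

Following Fill and Machida \cite{FM}, we consider a stronger property.

\begin{Def}
An increasing system $(K_\alpha)_{\alpha\in\A}$ is \emph{realizably monotone} if there are random sets $(X_\alpha)_{\alpha\in\A}$, defined on one probability space, such that
\begin{enumerate}[i.)]
\item $X_\alpha$ has law $\PP^{K_\alpha}$ for every $\alpha$;
\item $X_\alpha\subseteq X_\beta$ whenever $\alpha\le\beta$.
\end{enumerate}
We call such a family a \emph{realization}.
\end{Def}

The basic example is the uniform spanning tree $T_G$ of a finite connected graph $G$. If $G$ is a subgraph of $G'$, then by Feder and Mihail \cite{FeM} the two trees can be coupled so that
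\begin{equation}\label{sub}
T_{G'}\cap E(G)\subseteq T_G .
\end{equation}
For \emph{minimal} spanning trees, a single random ordering of the edges gives \eqref{sub} for all pairs of subgraphs at once. No such construction is known for uniform trees. Benjamini, Lyons, Peres and Schramm \cite{BLPS} asked for a ``natural'' monotone coupling of the free and wired spanning forests, and Lyons \cite[Section 2.4]{L14} asked for a natural or explicit coupling of nested projections.

One reading of ``natural'' is invariance under a group. It is studied by Bowen \cite{Bo}, by Lyons and Thom \cite{LT} and, for general processes, by Mester \cite{Me}. We are concerned with two other readings: the coupling should work for all graphs or kernels \emph{simultaneously}, or at least the couplings of the various pairs should be \emph{consistent} along chains.

For arbitrary systems of measures, the gap between stochastic and realizable monotonicity was analyzed in \cite{FM}. The answer there depends on the cycles of the index poset. We need the following notions.

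\begin{Def}
The \emph{cover graph} of $\A$ joins $\alpha$ and $\beta$ when $\alpha<\beta$ and no element lies strictly between them. The poset is \emph{acyclic} if this graph is a forest.

The \emph{split graph} of $\A$ is the bipartite graph with a lower vertex $\alpha^-$ and an upper vertex $\alpha^+$ for each $\alpha\in\A$, in which $\alpha^-$ is joined to $\beta^+$ exactly when $\alpha\le\beta$.

A \emph{domino} is a $6$-cycle with one chord joining opposite vertices. A bipartite graph is \emph{distance-hereditary} if it has no induced domino and no induced cycle of length at least $6$.
\end{Def}

Our aim is to decide, for every $\A$, whether all increasing systems indexed by $\A$ are realizably monotone. For general kernels this happens if and only if $\A$ is acyclic (Theorem~\ref{main2}). For projections it happens if and only if the split graph of $\A$ is distance-hereditary, and the same condition governs commuting kernels and spanning trees of subgraphs of $\Z^2$ (Theorem~\ref{main1}). The second class of posets is strictly larger than the first. It does not contain the four-point diamond, and for this reason both of the above readings of the question of natural couplings have a negative answer (Corollary~\ref{nonatural}).

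The argument has three steps, in a pattern that goes back to \cite{FM}.
\begin{enumerate}
\item We find systems of four kernels with no realization.
\item We extend them to every poset outside the relevant class.
\item For posets inside the class, we build a realization by induction.
\end{enumerate}

The question of natural couplings is informal, and we do not claim to settle every version of it. Our results do not exclude explicit or invariant couplings of a single pair. We have also been unable to decide Lyons's related question on union couplings, for which we only give a reduction.

Section~\ref{pre} collects the tools. Section~\ref{small} treats the two four-point posets that matter, and Section~\ref{ext} contains the classification. Union couplings are discussed in Section~\ref{concl}.

\section{Preliminaries}\label{pre}

\subsection{Projections and spanning trees}\label{trees}

If $h_1,\dots,h_k$ is an orthonormal basis of $H$, then $\PP^H$ is carried by sets of size $k$, and
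\begin{equation}\label{minor}
\PP^H(\{A\})=\bigl|\det (h_i(e))_{i\le k,\,e\in A}\bigr|^2 ,\qquad |A|=k;
\end{equation}
see \cite{L03}.

Let $E$ be the edge set of a finite graph, with a fixed orientation. For a connected subgraph $G$, let $Z(G)\subseteq\C^E$ be its cycle space, and let
\[
X_G:=E(G)\setminus T_G
\]
be the set of edges omitted by its uniform spanning tree. By the transfer current theorem \cite{BP}, $X_G$ has law $\PP^{Z(G)}$. If $G\subseteq G'$, then $Z(G)\subseteq Z(G')$, and \eqref{sub} is the same as $X_G\subseteq X_{G'}$. We may therefore regard an increasing system of connected subgraphs as an increasing system of projections.

\subsection{Gluing}

Two elementary facts are used repeatedly.
\begin{enumerate}[(G1)]
\item Suppose that some random sets have been constructed, that one of them, $Y$, has law $\PP^K$, and that $K'\le K$. Then we can add a random set $X\subseteq Y$ with law $\PP^{K'}$, by sampling $X$ from its conditional law given $Y$ in the coupling of Theorem~\ref{dom}. The same holds with both inequalities reversed.
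\item If $X\subseteq Y$ have the same law, then $X=Y$ almost surely.
\end{enumerate}

The first fact gives the following observation from \cite{FM}.

\begin{lemma}\label{forest}
If $\A$ is acyclic, every increasing system indexed by $\A$ is realizably monotone.
\end{lemma}

\begin{proof}
Root each tree of the cover graph, sample the roots independently, and apply (G1) along the edges, moving away from the roots. The inclusions along covering pairs imply all the others.
\end{proof}

\subsection{Lattices of kernels}

By a \emph{lattice of kernels} we mean a set of kernels in which any two elements have a least upper bound and a greatest lower bound. The projections form one, through sums and intersections of subspaces. So do the kernels that are diagonal in a fixed orthonormal basis, through maxima and minima of eigenvalues. Any commuting family of kernels is contained in a lattice of the second kind.

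We use the structure theorem of Bandelt and Mulder \cite{BM}, in its bipartite form.

\begin{theorem}\label{BM}
A finite connected distance-hereditary bipartite graph with at least two vertices has either a vertex of degree one, or two distinct vertices with the same set of neighbours.
\end{theorem}

These graphs are known to be those whose Galois lattice is tree-shaped \cite{ACF}. The next lemma is a counterpart of that fact for couplings.

\begin{lemma}\label{bip}
Let $\Gamma$ be a finite distance-hereditary bipartite graph, whose two sides are called lower and upper. Attach to each vertex $u$ a kernel $K_u$ from a fixed lattice of kernels, so that $K_x\le K_y$ for every edge $xy$ with $x$ lower. Then there are random sets $X_u$ with laws $\PP^{K_u}$ such that $X_x\subseteq X_y$ for every such edge.
\end{lemma}

\begin{proof}
We argue by induction on the number of vertices, noting that the hypothesis on $\Gamma$ passes to induced subgraphs. Different components can be treated independently, and a single vertex is trivial. So we may apply Theorem~\ref{BM}.

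If some vertex has degree one, delete it, use the induction hypothesis, and restore it by (G1).

Otherwise two vertices $x,x'$ have the same nonempty set of neighbours, so they lie on the same side. Suppose they are lower. Delete $x'$ and replace $K_x$ by $K_x\vee K_{x'}$, which is still below $K_y$ for each neighbour $y$. The induction hypothesis gives a set $Y$ with law $\PP^{K_x\vee K_{x'}}$ contained in all these $X_y$. Two applications of (G1) give $X_x\subseteq Y$ and $X_{x'}\subseteq Y$. For upper vertices use $K_x\wedge K_{x'}$ instead.
\end{proof}

\section{Systems of four kernels: the diamond and the bowtie}\label{small}

The \emph{diamond} is the poset $\Diamond=\{0,1,2,3\}$ with least element $0$, greatest element $3$, and $1,2$ incomparable. The \emph{bowtie} is the poset $\{a,b,c,d\}$ whose only strict relations are $a,b<c,d$.

\begin{prop}\label{diamond}
There are increasing systems indexed by $\Diamond$ that are not realizably monotone and consist of
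\begin{enumerate}[i.)]
\item four finite connected subgraphs of $\Z^2$;
\item four commuting projections on a set of six points.
\end{enumerate}
\end{prop}

\begin{prop}\label{bowtie}
There is an increasing system of kernels on two points, indexed by the bowtie, that is not realizably monotone.
\end{prop}

The three examples below prove these propositions. In each of them we find an inequality that every realization satisfies pointwise, and check that it fails in expectation.

\begin{example}\label{exUST}
Let $x=(0,0)$, $y=(1,0)$ and $z=(30,0)$. Table~\ref{paths} lists five lattice paths, which meet only at these three points. Put
\[
G_0=S\cup F\cup R,\qquad G_1=G_0\cup Q,\qquad G_2=G_0\cup S',\qquad G_3=G_1\cup G_2 .
\]

\begin{table}[h]
\centering
\begin{tabular}{|c|l|c|}
\hline
Path & Endpoints and corners & Length\\
\hline\hline
$S$  & $x,\ (0,25),\ (1,25),\ y$ & $51$\\
$S'$ & $x,\ y$ & $1$\\
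$F$  & $y,\ z$ & $29$\\
$Q$  & $x,\ (0,-1),\ (30,-1),\ z$ & $32$\\
$R$  & $x,\ (-1,0),\ (-1,-63),\ (31,-63),\ (31,0),\ z$ & $160$\\
\hline
\end{tabular}
\caption{\label{paths}The five paths of Example~\ref{exUST}.}
\end{table}

Write $X_i=X_{G_i}$ and
\[
\xi_i=\bigl(\one\{X_i\cap R\ne\emptyset\},\ \one\{X_i\cap F\ne\emptyset\}\bigr)\in\{0,1\}^2 .
\]
In a realization we have $\xi_0\le\xi_1\le\xi_3$ and $\xi_0\le\xi_2\le\xi_3$ coordinatewise. We claim that this implies
\begin{equation}\label{key}
\one\{\xi_0=(0,1)\}+\one\{\xi_3=(0,1)\}\ \le\ \one\{\xi_1=(0,1)\}+\one\{\xi_2\ne(1,0)\}.
\end{equation}
Indeed, if at least one event on the left occurs, then $\xi_2$ is comparable with $(0,1)$, so it differs from $(1,0)$. If both occur, then also $\xi_1=(0,1)$.

A spanning tree of $G_i$ keeps two of the paths whole, these two must connect $x,y,z$, and exactly one edge is omitted from each remaining path. So the probability of keeping a given admissible pair is proportional to the product of the two inverse lengths.

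Let $1/\rho_i$ be the sum of the inverse lengths of those of $S,S'$ that lie in $G_i$, and let $\kappa_i$ be the corresponding sum for $Q,R$. With $r_i=29+\rho_i$, the total weight is
\[
\frac1{29\rho_i}+\kappa_i\Bigl(\frac1{29}+\frac1{\rho_i}\Bigr)=\frac{1+\kappa_ir_i}{29\rho_i}.
\]
The event $\xi_i=(0,1)$ means that $R$ and one of $S,S'$ are kept, and it has weight $1/(160\rho_i)$. In $G_2$, the event $\xi_2\ne(1,0)$ means that $R$ is kept. Hence
\[
P(\xi_i=(0,1))=\frac{29}{160(1+\kappa_ir_i)},\qquad P(\xi_2\ne(1,0))=\frac{r_2}{160+r_2}.
\]
Here $\kappa_0=\kappa_2=1/160$, $\kappa_1=\kappa_3=6/160$, $r_0=r_1=80$ and $r_2=r_3=29+51/52<30$. Therefore the expectation of the left side of \eqref{key} exceeds that of the right side by more than
\begin{equation}\label{gap}
\frac{29}{240}+\frac{29}{340}-\frac{29}{640}-\frac{3}{19}=0.0029\ldots>\frac1{400}.
\end{equation}
So no realization exists.
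\end{example}

\begin{example}\label{exBell}
Let $E=L\cup M$, where $L$ and $M$ are disjoint copies of $\Z/3\Z$. Give $a\in L$ the angle $\theta_a=2\pi a/3$ and $b\in M$ the angle $\theta_b=2\pi b/3+\pi/12$. The vectors
\[
h_1(e)=\frac{\cos\theta_e}{\sqrt3},\qquad h_2(e)=\frac{\sin\theta_e}{\sqrt3},\qquad v=\frac{\one_L}{\sqrt3},\qquad w=\frac{\one_M}{\sqrt3}
\]
are orthonormal. Let
\[
H_0=\mathrm{span}(h_1,h_2),\quad H_1=H_0+\C v,\quad H_2=H_0+\C w,\quad H_3=H_1+H_2 .
\]
The four projections commute.

Put $u_e=(\cos\theta_e,\sin\theta_e)$ and $\psi_k=2\pi k/3+\pi/12$. In each of $L$ and $M$, the difference $u_{e+1}-u_{e+2}$ has length $\sqrt3$ and is orthogonal to $u_e$. Thus \eqref{minor} gives, for $a\in L$ and $b\in M$,
\begin{align*}
\PP^{H_0}(\{\{a,b\}\})&=\PP^{H_3}(\{E\setminus\{a,b\}\})=\tfrac19\sin^2\psi_{b-a},\\
\PP^{H_1}(\{(L\setminus\{a\})\cup\{b\}\})&=\PP^{H_2}(\{\{a\}\cup(M\setminus\{b\})\})=\tfrac19\cos^2\psi_{b-a}.
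\end{align*}
For $k=0,1,2$, the values of $\sin^2\psi_k$ are $\frac{2-\sqrt3}4,\ \frac12,\ \frac{2+\sqrt3}4$.

Suppose that $(X_i)$ is a realization. The set $X_1\setminus X_0$ is a single point. It equals $e$ with probability $P(e\in X_1)-P(e\in X_0)=v(e)^2$, so it lies in $L$. Likewise $X_2\setminus X_0$ is a single point of $M$. Since $|X_3|=4$, we get $X_3=X_1\cup X_2$. Therefore the events
\[
\{|X_0\cap L|=1\},\quad \{|X_1\cap L|=2\},\quad \{|X_2\cap L|=1\},\quad \{|X_3\cap L|=2\}
\]
coincide almost surely. Call this event $\Omega$; its probability is $1/2$. On $\Omega$ there are $a\ne a'$ in $L$ and $b\ne b'$ in $M$ with
\[
X_0=\{a,b\},\quad X_1=(L\setminus\{a'\})\cup\{b\},\quad X_2=\{a\}\cup(M\setminus\{b'\}),\quad X_3=E\setminus\{a',b'\}.
\]
Define $s,t$ on $\Z/3\Z$ by $(s(0),s(1),s(2))=(-1,1,0)$ and $(t(0),t(1),t(2))=(0,1,-1)$, and let
\[
W=s(b-a)+s(b'-a')+t(b-a')+t(b'-a).
\]
Both $s$ and $t$ have sum zero. There are two cases.
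\begin{itemize}
\item If $a'-a=b'-b$, the two arguments of $s$ equal some $k$, and those of $t$ are the other two residues. Then $W=2s(k)-t(k)$.
\item If $a'-a=b-b'$, the two arguments of $t$ equal some $k$, and those of $s$ are the other two residues. Then $W=2t(k)-s(k)$.
\end{itemize}
In both cases $W\in\{1,-2\}$, so $\mathbb{E}[W\one_\Omega]\le1/2$. But the four laws give
\[
\mathbb{E}[W\one_\Omega]=\tfrac23(\sin^2\psi_1-\sin^2\psi_0)+\tfrac23(\cos^2\psi_1-\cos^2\psi_2)=\frac1{\sqrt3}>\frac12,
\]
a contradiction.

The bound $W\le1$ is a Bell inequality with three outcomes, of the kind considered in \cite{CGLMP}. The link between such inequalities and the existence of joint laws is due to Fine \cite{Fi}.
\end{example}

\begin{example}\label{exBow}
On $E=\{1,2\}$ let
\[
K_a=\frac19\begin{pmatrix}4&2\\2&1\end{pmatrix},\quad
K_b=\frac19\begin{pmatrix}1&2\\2&4\end{pmatrix},\quad
K_c=\frac19\begin{pmatrix}4&2\\2&4\end{pmatrix},\quad
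K_d=\frac19\begin{pmatrix}5&4\\4&5\end{pmatrix}.
\]
These are kernels. The differences $K_c-K_a$ and $K_c-K_b$ are diagonal and nonnegative, and $K_d=K_a+K_b$, so the system is increasing. A realization would satisfy
\[
\one\{1\in X_a\}+\one\{2\in X_b\}\le\one\{X_c\ne\emptyset\}+\one\{X_d=E\}.
\]
The left side has mean $72/81$. The right side has mean $\mathrm{tr}\,K_c-\det K_c+\det K_d=69/81$. So there is no realization.
\end{example}

Suppose that a coupling satisfying \eqref{sub} has been chosen for each pair $G\subseteq G'$ of finite connected subgraphs of $\Z^2$. We call the choice \emph{consistent} if, whenever $G\subseteq G'\subseteq G''$, the three chosen couplings are the pair marginals of a single law of $(T_G,T_{G'},T_{G''})$. This holds, for instance, if the couplings are given by Markov transition matrices that compose along chains.

\begin{cor}\label{nonatural}
The following statements hold for the finite connected subgraphs of $\Z^2$.
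\begin{enumerate}[i.)]
\item Their uniform spanning trees have no joint law satisfying \eqref{sub} for all pairs. In particular, there is no random ordering of the edges, however dependent, whose minimal spanning tree is uniform on every such subgraph.
\item No choice of pairwise monotone couplings is consistent.
\item There is $c>0$ such that, for every $N$, some system of four subgraphs indexed by $\Diamond$, with $O(N)$ vertices, has the following property. Under every coupling of the four trees, the probability that \eqref{sub} holds for all comparable pairs is at most $4e^{-cN}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part i.) follows from Example~\ref{exUST}, because the minimal spanning trees of any fixed ordering satisfy \eqref{sub}.

For ii.), a consistent choice provides monotone triples for $(G_0,G_1,G_3)$ and for $(G_0,G_2,G_3)$, in which $(T_{G_0},T_{G_3})$ has the same law. Sample this pair, and then sample the two middle trees from their conditional laws. The result is a realization of the system of Example~\ref{exUST}, which is impossible.

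For iii.), take the translates of $G_i$ by $(34j,0)$, $0\le j<N$. Join consecutive translates by the horizontal path from $(31+34j,0)$ to $(33+34j,0)$. The added edges are bridges, so a uniform spanning tree of the resulting graph restricts to independent uniform trees of the $N$ copies.

Whenever the coupling is monotone, \eqref{key} holds in every copy. Summing over the copies gives an inequality between four binomial random variables. By \eqref{gap}, one of them must then deviate from its mean, in a prescribed direction, by at least $N/1600$. Hoeffding's inequality and a union bound finish the proof.
\end{proof}

Parts i.) and ii.) hold, with the same proof, in every graph containing $G_3$. This includes $\Z^d$ for $d\ge2$ and the complete graphs on at least $271$ vertices. By Example~\ref{exBell}, they also hold for commuting projections in place of subgraphs.

\section{Extensions to larger posets}\label{ext}

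We now transfer the examples of Section~\ref{small} to general posets. The diamond need not occur as a subposet. It is enough to map onto it in such a way that (G2) identifies the right random sets.

\begin{lemma}\label{pull}
Suppose that the split graph of $\A$ is not distance-hereditary. Then there is an increasing map $\varphi:\A\to\Diamond$ with the following property. If an increasing system $(K_i)_{i\in\Diamond}$ is not realizably monotone, then neither is $(K_{\varphi(\alpha)})_{\alpha\in\A}$.
\end{lemma}

\begin{proof}
In each case below we choose elements $x_i\in\A$ and values $d_i\in\Diamond$, and define
\[
\varphi(\alpha)=\bigvee\{d_i:\ x_i\le\alpha\},
\]
the empty supremum being $0$. This map is increasing. We then take a realization $(X_\alpha)$ of the system on $\A$ and extract from it a realization on $\Diamond$.

\medskip
\emph{Case I. The split graph has an induced domino.} Its vertices can be named $x_0^-,x_1^-,x_2^-$ and $y_1^+,y_2^+,y_3^+$ so that the relations $x_i\le y_j$ are exactly
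\[
x_0\le y_1,y_2,y_3,\qquad x_1\le y_1,y_3,\qquad x_2\le y_2,y_3 .
\]
Put $d_i=i$. Since $x_1\not\le y_2$, the element $x_1$ is below neither $x_0$ nor $x_2$. Similarly, $x_2$ is below neither $x_0$ nor $x_1$. Hence $\varphi(x_i)=i$ and $\varphi(y_j)=j$. By (G2), $X_{x_1}=X_{y_1}$ and $X_{x_2}=X_{y_2}$. So $(X_{x_0},X_{x_1},X_{x_2},X_{y_3})$ is a realization on $\Diamond$.

\medskip
\emph{Case II. The split graph has an induced cycle of length $2k\ge6$.} Name its vertices $x_i^-,y_i^+$, with indices modulo $k$, so that $x_i\le y_j$ exactly when $i\in\{j,j+1\}$. The $x_i$ are pairwise incomparable, since none of their sets of neighbours on the cycle contains another.

Put $d_1=0$, $d_2=1$ and $d_i=2$ for $3\le i\le k$. Then $\varphi(x_i)=d_i$, $\varphi(y_1)=1$, $\varphi(y_2)=3$, and $\varphi(y_j)=2$ for $3\le j\le k$. By (G2),
\[
X_{x_2}=X_{y_1},\qquad X_{x_3}=X_{y_3}=\dots=X_{x_k}=X_{y_k}.
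\]
Since $x_1\le y_1,y_k$ and $x_2,x_3\le y_2$, the sets $(X_{x_1},X_{x_2},X_{x_3},X_{y_2})$ form a realization on $\Diamond$.
\end{proof}

\subsection{Projections, commuting kernels and spanning trees}

\begin{theorem}\label{main1}
For a finite poset $\A$ the following are equivalent.
\begin{enumerate}[i.)]
\item Every increasing system of projections indexed by $\A$ is realizably monotone.
\item Every increasing system of commuting kernels indexed by $\A$ is realizably monotone.
\item For every increasing system of finite connected subgraphs of $\Z^2$ indexed by $\A$, the uniform spanning trees can be coupled so that \eqref{sub} holds for all comparable indices.
\item The split graph of $\A$ is distance-hereditary.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume iv.), and let $(K_\alpha)$ be a system as in i.) or ii.). It lies in a lattice of kernels. Attach $K_\alpha$ to both $\alpha^-$ and $\alpha^+$, and apply Lemma~\ref{bip} to the split graph. Since $\alpha^-$ is joined to $\alpha^+$, (G2) gives $X_{\alpha^-}=X_{\alpha^+}$. These common values form a realization. So iv.) implies i.) and ii.).

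By Subsection~\ref{trees}, i.) implies iii.).

If iv.) fails, Lemma~\ref{pull} and the two parts of Proposition~\ref{diamond} show that both iii.) and ii.) fail.
\end{proof}

\subsection{General kernels}

The split graph of the bowtie is a $4$-cycle with four pendant vertices. So the bowtie satisfies the conditions of Theorem~\ref{main1}, although it fails for general kernels by Proposition~\ref{bowtie}. This is the only new obstruction.

Say that $\A$ has the \emph{interpolation property} if, whenever $a,b\le c,d$, there is $z\in\A$ with $a,b\le z\le c,d$.

\begin{lemma}\label{interp}
If $\A$ has the interpolation property and its split graph is distance-hereditary, then $\A$ is acyclic.
\end{lemma}

\begin{proof}
Suppose that a covering pair $x<y$ lies on a cycle of the cover graph. The sets $D=\{\alpha\le x\}$ and $U=\{\alpha\ge y\}$ are disjoint. Let $\Gamma'$ be the split graph with all edges between $D^-$ and $U^+$ removed.

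Every edge $\alpha^-\alpha^+$ belongs to $\Gamma'$. So does $s^-t^+$ for every covering pair $s<t$ other than $x<y$, because $s\le x<y\le t$ would force $(s,t)=(x,y)$. Following the rest of the cycle, we see that $x^-$ is connected to $y^+$ in $\Gamma'$.

Take a shortest path in $\Gamma'$ from $D^-$ to $U^+$, say from $d^-$ to $u^+$. It has no chord in $\Gamma'$, and its inner vertices lie outside $D^-\cup U^+$. Together with the edge $d^-u^+$, it is therefore an induced cycle of the split graph. This cycle must have length $4$. So the path is $d^-,v^+,w^-,u^+$, with $v\notin U$ and $w\notin D$.

We have $d,w\le v,u$, so there is $z$ with $d,w\le z\le v,u$. Then $z\notin D$ and $z\notin U$; that is, $z\not\le x$ and $z\not\ge y$. Nor can we have $x\le z\le y$, since $y$ covers $x$. Hence $z$ is incomparable with some $t\in\{x,y\}$.

As $d\le z,t\le u$, the vertices $d^-,z^-,t^-,z^+,t^+,u^+$ induce a domino. This is a contradiction.
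\end{proof}

\begin{theorem}\label{main2}
Every increasing system of kernels indexed by $\A$ is realizably monotone if and only if $\A$ is acyclic.
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{forest}. Conversely, let $\A$ be not acyclic. By Lemma~\ref{interp} there are two cases.

\medskip
\emph{Case I. The split graph is not distance-hereditary.} Theorem~\ref{main1} gives a system of projections with no realization.

\medskip
\emph{Case II. There are $a,b\le c,d$ with no element above both $a,b$ and below both $c,d$.} Then $a,b$ are incomparable, and so are $c,d$. With the kernels of Example~\ref{exBow}, set
\[
K'_\alpha=\begin{cases}
0 & \text{if }\alpha\not\ge a,\ \alpha\not\ge b,\\
K_a & \text{if }\alpha\ge a,\ \alpha\not\ge b,\\
K_b & \text{if }\alpha\ge b,\ \alpha\not\ge a,\\
K_c & \text{if }a,b\le\alpha\le c,\\
K_d & \text{if }a,b\le\alpha\le d,\\
I & \text{otherwise.}
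\end{cases}
\]
The fourth and fifth conditions exclude each other, so this is well defined.

Let $\alpha\le\beta$. If $\alpha$ is not above both $a$ and $b$, then $K'_\alpha\le K'_\beta$ follows from $0\le K_a,K_b\le K_c,K_d\le I$. If it is above both, then either $K'_\beta=I$, or $\beta$ is below $c$ or $d$, in which case $K'_\alpha=K'_\beta$. So the system is increasing. Its restriction to $\{a,b,c,d\}$ is the system of Example~\ref{exBow}, which has no realization.
\end{proof}

\section{Conclusions}\label{concl}

We have determined all finite index posets on which determinantal measures are always realizably monotone. For projections, commuting kernels and spanning trees, the simultaneous couplings that always exist are those obtained by gluing pairwise ones, after inserting joins and meets. For general kernels only gluing is left. In particular, any construction of monotone couplings for uniform spanning trees must fail to be consistent along some chain of three graphs.

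A different kind of joint coupling remains open \cite{L03,L14}.

\medskip
\noindent\textbf{Question} (Lyons). If $\C^E=H_1\oplus H_2\oplus H_3$ is an orthogonal decomposition, is there a random partition $(X_1,X_2,X_3)$ of $E$ in which $X_i$ has law $\PP^{H_i}$?

\medskip
Example~\ref{exBell} does not decide it, since that example prescribes the laws of two overlapping sums of subspaces. We can only reduce the question to a generalization of the Schur--Horn theorem, of the type conjectured by Blekherman, Kummer, Sanyal, Shu and Sun \cite{BKSSS}. The hypothesis of the next proposition is not known to hold.

\begin{prop}
Let $n=|E|$. Suppose that for every Hermitian matrix $B$ indexed by $E$, with eigenvalues $\lambda_1,\dots,\lambda_n$, the polynomial $\det(\mathrm{diag}(z)+B)$ is a convex combination of the products $\prod_{e\in E}(z_e+\lambda_{\pi(e)})$, over the bijections $\pi:E\to\{1,\dots,n\}$. Then Lyons's question has a positive answer on $E$.
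\end{prop}

\begin{proof}
Let $B$ act on $H_i$ as multiplication by $i$, and let $k_i=\dim H_i$. The hypothesis gives a random partition with $|X_i|=k_i$ and
\[
\det(\mathrm{diag}(z)+B)=\mathbb{E}\prod_{j=1}^3\prod_{e\in X_j}(z_e+j).
\]
Fix $i$, substitute $z_e=-i+\varepsilon y_e$, and compare the coefficients of $\varepsilon^{k_i}$. Both contain the nonzero factor $\prod_{j\ne i}(j-i)^{k_j}$. Cancelling it gives
\[
\det\bigl(V^*\mathrm{diag}(y)V\bigr)=\mathbb{E}\prod_{e\in X_i}y_e,
\]
where the columns of $V$ form an orthonormal basis of $H_i$. By the Cauchy--Binet formula and \eqref{minor}, the left side is the generating polynomial of $\PP^{H_i}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} N.~Apollonio, M.~Caramia and P.~G.~Franciosa, On the Galois lattice of bipartite distance hereditary graphs, \emph{Discrete Appl. Math.} 190--191 (2015), 13--23.

\bibitem{BM} H.-J.~Bandelt and H.~M.~Mulder, Distance-hereditary graphs, \emph{J. Combin. Theory Ser. B} 41 (1986), 182--208.

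\bibitem{BLPS} I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, Uniform spanning forests, \emph{Ann. Probab.} 29 (2001), 1--65.

\bibitem{BKSSS} G.~Blekherman, M.~Kummer, R.~Sanyal, K.~Shu and S.~Sun, Linear principal minor polynomials: hyperbolic determinantal inequalities and spectral containment, arXiv:2112.13321.

\bibitem{BBL} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett, Negative dependence and the geometry of polynomials, \emph{J. Amer. Math. Soc.} 22 (2009), 521--567.

\bibitem{Bo} L.~Bowen, Couplings of uniform spanning forests, \emph{Proc. Amer. Math. Soc.} 132 (2004), 2151--2158.

\bibitem{BP} R.~Burton and R.~Pemantle, Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances, \emph{Ann. Probab.} 21 (1993), 1329--1371.

\bibitem{CGLMP} D.~Collins, N.~Gisin, N.~Linden, S.~Massar and S.~Popescu, Bell inequalities for arbitrarily high-dimensional systems, \emph{Phys. Rev. Lett.} 88 (2002), 040404.

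\bibitem{FeM} T.~Feder and M.~Mihail, Balanced matroids, \emph{Proc. 24th ACM Symposium on Theory of Computing} (1992), 26--38.

\bibitem{FM} J.~A.~Fill and M.~Machida, Stochastic monotonicity and realizable monotonicity, \emph{Ann. Probab.} 29 (2001), 938--978.

\bibitem{Fi} A.~Fine, Hidden variables, joint probability, and the Bell inequalities, \emph{Phys. Rev. Lett.} 48 (1982), 291--295.

\bibitem{L03} R.~Lyons, Determinantal probability measures, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98 (2003), 167--212.

\bibitem{L14} R.~Lyons, Determinantal probability: basic properties and conjectures, \emph{Proc. International Congress of Mathematicians} (Seoul, 2014), arXiv:1406.2707.

\bibitem{LT} R.~Lyons and A.~Thom, Invariant coupling of determinantal measures on sofic groups, \emph{Ergodic Theory Dynam. Systems} 36 (2016), 574--607.

\bibitem{Me} P.~Mester, Invariant monotone coupling need not exist, \emph{Ann. Probab.} 41 (2013), 1180--1190.

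\bibitem{St} V.~Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965), 423--439.

\end{thebibliography}

\end{document}
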